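\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Cat}{\operatorname{Cat}}

\begin{document}
\title{Structure, Size and Number of Maximal Condorcet Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We classify the connected maximal Condorcet domains by branched rhombus tilings, and show that the number of all maximal Condorcet domains on $n$ alternatives is $n^{(1/4+o(1))n^2}$. We also prove Fishburn's conjectured inequality for the largest size of a Condorcet domain up to a quasi-polynomial factor, show that the growth constant of this size is computable, and raise its lower bound from $2.198$ to $2.209$.
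\keywords{Combinatorics \and Condorcet Domains \and Rhombus Tilings \and Asymptotic Enumeration}
\end{abstract}

\section{Introduction}

A Condorcet domain is a set of linear orders from which voters may choose freely without ever producing a majority cycle. Three basic questions about these domains are how to describe the maximal ones by combinatorial objects, how large they can be, and how many maximal ones there are. We refer to \cite{PSsurvey} for a survey. This paper addresses all three questions.

Work on the first question has concentrated on peak-pit domains. Danilov, Karzanov and Koshevoy \cite{DKK} showed that the peak-pit maximal Condorcet domains containing two reversed orders correspond to rhombus tilings; see also \cite{GR,LPS}. Li \cite{Li23} proposed a classification without this restriction, but Puppe and Slinko \cite{PSnote} found a counterexample to one of its lemmas. Slinko \cite{Slinko} represented Arrow's single-peaked domains by generalised arrangements of pseudolines. As a step towards the general case, Li \cite{Li25} proved that a maximal Condorcet domain is peak-pit exactly when it is connected. Gao and Peng \cite{GP} simplified that proof and extended it to Coxeter groups. They also encoded closed domains by preorders on roots, and gave a maximality criterion for connected closed domains in which every pair of alternatives is ranked both ways.

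We give a classification with no additional hypothesis. Starting from one order, glue on rhombi one at a time, using each pair of alternatives at most once and allowing the resulting surface to branch. The peak-pit maximal Condorcet domains correspond exactly to the positions in which this process stops (Theorem~\ref{class}). It can stop before every pair has been used. This disproves the conjecture, recorded in \cite{KMRZ26}, that all maximal peak-pit domains are copious.

The second question concerns the largest size $f(n)$ of a Condorcet domain on $n$ alternatives. The limit $\lambda=\lim f(n)^{1/n}$ exists by Fishburn's replacement scheme \cite{F97}, and it is finite by a theorem of Raz \cite{Raz}. Its successive lower bounds have been $2.1708$ \cite{F97}, $2.1890$ \cite{KS}, $2.1973$ \cite{KMRZ25} and, after a supercomputer search, $2.198139$ \cite{KMRZ26}. An explicit branched tiling gives $\lambda>2.209$ (Theorem~\ref{large}). In the other direction, Fishburn \cite{F02} conjectured that
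\[
f(n+m)\leq f(n+1)f(m+1),
\]
which would allow $\lambda$ to be approximated to any prescribed accuracy from finitely many values of $f$. We do not prove the exact inequality. We prove it up to a factor $(n+m)^{O(\log(n+m))}$, and we obtain such an approximation of $\lambda$ unconditionally (Theorem~\ref{growth}). The proof rests on a property of arbitrary Condorcet domains: all their orders can be bracketed using a common family of at most $n^6$ sets.

Finally, maximal Condorcet domains have been listed by computer for $n\leq7$ \cite{ALLMR}. For general $n$, rhombus tilings give $2^{\Omega(n^2)}$ of them, and choosing a never-condition for each triple gives the upper bound $2^{O(n^3)}$. We know of no earlier improvement to the order of either exponent. We show that the number is $n^{(1/4+o(1))n^2}$, and that the connected domains alone already attain this estimate (Theorem~\ref{number}).

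\section{Condorcet domains}

Throughout, $A$ is a set of $n$ alternatives, $\cl(A)$ is the set of linear orders on $A$, written from top to bottom, and logarithms have base $2$. A {\bf domain} is a non-empty set $\cd\subseteq\cl(A)$. We write $R_S$ and $\cd_S$ for the {\bf restrictions} of an order $R$ and a domain $\cd$ to $S\subseteq A$. An {\bf interval} of $R$ is a set of alternatives occupying consecutive positions in $R$.

\begin{definition}
A domain satisfies a {\bf never-top}, {\bf never-middle} or {\bf never-bottom condition} on a triple if some member of the triple never takes that position in the restriction to the triple. It is a {\bf Condorcet domain} if it satisfies one of these conditions on every triple. It is {\bf peak-pit} if it satisfies a never-top or never-bottom condition on every triple.
\end{definition}

A {\bf maximal Condorcet domain} is maximal under inclusion among Condorcet domains, and a {\bf maximal peak-pit domain} is maximal among peak-pit domains. Two orders are {\bf alike} if one is obtained from the other by switching two adjacent alternatives. A domain is {\bf connected} if any two of its orders are joined by a path of alike orders inside it. It is {\bf ample} if its restriction to each pair has two orders, and {\bf copious} if its restriction to each triple has four.

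Given a domain $\cd$, we fix a {\bf base order} $R_0\in\cd$ and identify each linear order with the set of unordered pairs on which it disagrees with $R_0$. Thus $R_0=\emptyset$. A pair is {\bf active} if it belongs to some order of $\cd$. Two active pairs lie in the same {\bf class} if they belong to exactly the same orders of $\cd$. Every order of $\cd$ is therefore a union of classes. A {\bf step} is a pair $(U,U')$ of orders of $\cd$ with $U\subsetneq U'$ and no order of $\cd$ strictly between them.

The next lemma is a form of the known median property of maximal domains \cite{PSmedian}.

\begin{lemma}\label{median}
Let $\cd$ be a maximal Condorcet domain or a maximal peak-pit domain, and let $U,U'\in\cd$.
\begin{description}
\item[(a)] We have $U\cap U'\in\cd$. If $U,U'\subseteq R$ for some $R\in\cd$, then $U\cup U'\in\cd$.
\item[(b)] If $U\subseteq U'$, then $(U,U')$ is a step if and only if $U'\setminus U$ is a class.
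\end{description}
\end{lemma}
\begin{proof}
Consider the majority relation of three orders of $\cd$. Any two of its comparisons hold together in one of the three orders. A cycle would therefore give $abc,bca,cab\in\cd_{\{a,b,c\}}$, which is impossible. So the majority relation is a linear order, and for the same reason it agrees on each triple with one of the three orders. By maximality it belongs to $\cd$.

For (a), take the majorities of $(\emptyset,U,U')$ and $(R,U,U')$. For (b), let $(U,U')$ be a step and $T\in\cd$. The majority of $(U,U',T)$ is $U\cup(T\cap U')$, so $T$ contains all or none of $U'\setminus U$. Since this set is a union of classes, it is a single class. The converse is clear.
\qed
\end{proof}

\section{Branched tilings and peak-pit domains}

The {\bf ideal} $\Id(\cd)$ is the family of all initial segments of orders in $\cd$, including $\emptyset$ and $A$; see \cite{LPS}. For a family $\cf$ of subsets of $A$, let $\Dom(\cf)$ be the set of orders whose initial segments all belong to $\cf$. We say that $\cf$ {\bf shatters} $X$ if every subset of $X$ is a trace $S\cap X$ with $S\in\cf$. A never-top condition excludes a trace of size one on a triple, and a never-bottom condition excludes a trace of size two. Hence $\cd$ is peak-pit if and only if $\Id(\cd)$ shatters no triple.

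We write $S+a$ for $S\cup\{a\}$ when $a\notin S$. A {\bf rhombus} for the pair $\{a,b\}$ consists of four sets $S$, $S+a$, $S+b$, $S+a+b$.

\begin{definition}
Start with the family of initial segments of one linear order, and call every pair unused. A {\bf gluing} chooses an unused pair $\{a,b\}$ and members $S$, $S+a$, $S+a+b$ of the current family, adds the set $S+b$, and declares the pair {\bf used}. A family obtained by a sequence of gluings is a {\bf branched tiling}. It is {\bf saturated} if no further gluing is possible.
\end{definition}

If the gluings follow a single path of alike orders from the initial order to its reverse, we obtain the vertex set of an ordinary rhombus tiling. In general a rhombus may also be glued along two interior edges, and then the surface branches. The same way of growing a complex appears in the rooted $2$-trees of Guba and Sapir \cite{GS}. Statement (c) below corresponds to Slinko's observation that two pseudolines must always cross at the same level \cite{Slinko}.

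\begin{lemma}\label{glue}
Let $\cf$ be a branched tiling.
\begin{description}
\item[(a)] The pairs shattered by $\cf$ are exactly the used pairs, and no triple is shattered.
\item[(b)] We have $\Id(\Dom(\cf))=\cf$. The domain $\Dom(\cf)$ is peak-pit, and every gluing enlarges it.
\item[(c)] Any family that shatters no triple contains at most one rhombus for each pair.
\end{description}
\end{lemma}
\begin{proof}
(a) We use induction on the number of gluings. The initial family shatters no pair. On a set that does not contain both $a$ and $b$, the trace of $S+b$ equals that of $S$ or of $S+a+b$. Before the gluing, $\{a,b\}$ is not shattered, so no member has trace $\{b\}$ on it. Afterwards exactly one member has this trace. Thus $S+b$ is new and $\{a,b\}$ becomes shattered, but no triple does.

(b) By induction, every member of $\cf$ lies on a maximal chain of subsets of $A$ contained in $\cf$. Indeed, for $S+b$ we join a chain below $S$ to a chain above $S+a+b$. This proves the equality, and the rest follows from (a).

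(c) Two rhombi for $\{a,b\}$ with least sets $S\ne S'$ shatter $\{a,b,c\}$ for any $c\in S\mathbin{\triangle}S'$.
\qed
\end{proof}

We can now give the classification. The equivalence of (i) and (ii) is due to Li \cite{Li25}, with a shorter proof in \cite{GP}. We recover it along the way.

\begin{theorem}\label{class}
For a domain $\cd$, the following are equivalent:
\begin{description}
\item[(i)] $\cd$ is a maximal Condorcet domain and is peak-pit;
\item[(ii)] $\cd$ is a maximal Condorcet domain and is connected;
\item[(iii)] $\cd=\Dom(\cf)$ for a saturated branched tiling $\cf$.
\end{description}
In this case $\cf=\Id(\cd)$, and $\cf$ can be built starting from any order of $\cd$.
\end{theorem}
\begin{proof}
We first establish three facts about an arbitrary maximal peak-pit domain $\ce$.

{\bf Claim 1.} {\em The domain $\ce$ is connected.} Let $(U,U')$ be a step. Obtain $W$ from $U$ by switching an adjacent pair on which $U$ and $U'$ disagree. On triples not containing this pair, $W$ agrees with $U$. On a triple containing it, $U$ and $U'$ disagree on one, two or three pairs. In the first case, $W$ agrees with $U'$. In the second, $W$ has the top alternative of one of $U,U'$ and the bottom alternative of the other. In the third, Lemma~\ref{median}(b) shows that the restriction of $\ce$ has the form $\{xyz,zyx\}$, and one further order cannot put $y$ both first and last. So $\ce\cup\{W\}$ is peak-pit. Hence $W\in\ce$ and $W=U'$. Every order is joined to $R_0$ by steps, and the claim follows.

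{\bf Claim 2.} {\em The domain $\ce$ is a maximal Condorcet domain.} We argue as in \cite{Li25}. A Condorcet domain on a triple that is not peak-pit has the form
\begin{equation}\label{middle}
\{abc,bac,cab,cba\},
\end{equation}
and no three or four of these orders form a connected domain. If $R\notin\ce$ and $\ce\cup\{R\}$ were a Condorcet domain, one of its restrictions would have this form. But restrictions of $\ce$ are connected by Claim 1.

{\bf Claim 3.} {\em If a branched tiling $\cf\subseteq\Id(\ce)$ admits no gluing that stays inside $\Id(\ce)$, then $\Dom(\cf)=\ce$.} Maximality gives $\Dom(\Id(\ce))=\ce$, so $\Dom(\cf)\subseteq\ce$. If the inclusion is strict, Claim 1 gives alike orders $R\in\Dom(\cf)$ and $R'\in\ce\setminus\Dom(\cf)$. They determine a rhombus in $\Id(\ce)$ with $S,S+a,S+a+b\in\cf$ and $S+b\notin\cf$. By Lemma~\ref{glue}(c), this is the only rhombus for $\{a,b\}$ in $\Id(\ce)$. So the pair is unused and $S+b$ can be glued on, a contradiction.

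{\bf (i) $\Leftrightarrow$ (ii):} A domain satisfying (i) is a maximal peak-pit domain, so Claim 1 applies. Conversely, a connected domain has no restriction of the form (\ref{middle}).

{\bf (i) $\Rightarrow$ (iii):} Start from any order of $\cd$ and glue inside $\Id(\cd)$ for as long as possible. Claim 3 gives $\cd=\Dom(\cf)$. By Lemma~\ref{glue}(b) and maximality, $\cf$ is saturated and equals $\Id(\cd)$.

{\bf (iii) $\Rightarrow$ (i):} Extend $\cd$ to a maximal peak-pit domain $\ce$. Claim 3 gives $\cd=\ce$, and Claim 2 completes the proof.
\qed
\end{proof}

\begin{corollary}
There is a peak-pit maximal Condorcet domain on six alternatives that is not ample, and hence not copious.
\end{corollary}
\begin{proof}
Start from the order $12a34b$ and make the following gluings from left to right, where sets are written as strings.
\[
\begin{array}{l|cccccccccccccc}
\text{pair}&12&2a&1a&34&23&24&13&14&3a&4a&4b&3b&1b&2b\\ \hline
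\text{new set}&2&1a&2a&124a&13a&14a&23a&24a&13&24&123ab&124ab&23ab&14ab
\end{array}
\]
Only $\{a,b\}$ is unused. The members containing neither $a$ nor $b$ are $\emptyset,1,2,12,13,24$. The members containing both are the sets $S+a+b$ with $S\in\{14,23,123,124,1234\}$. These two lists are disjoint, so the tiling is saturated. Its domain always ranks $a$ above $b$.
\qed
\end{proof}

\section{Size and number of maximal Condorcet domains}

Fishburn's replacement scheme \cite{F97} gives $f(r+s+1)\geq f(r+1)f(s+1)$. Together with Fekete's lemma and Raz's bound $f(n)\leq 2^{O(n)}$ \cite{Raz}, it shows that
\begin{equation}\label{fekete}
\lambda=\lim_{n\to\infty}f(n)^{1/n}=\sup_{r\geq1}f(r+1)^{1/r}<\infty.
\end{equation}

A {\bf bracketing} of an order is obtained by splitting it into two non-empty intervals and repeating this in each part until only singletons remain. The sets that arise, including $A$, are its {\bf brackets}.

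Our upper bounds come from the next two propositions, neither of which assumes connectedness. They are proved in the Appendix.

\begin{proposition}\label{bracket}
Let $\cd\subseteq\cl(A)$ be a Condorcet domain, where $n\geq2$. There is a family $\cz$ of at most $n^6$ subsets of $A$ such that every order of $\cd$ has a bracketing whose brackets all belong to $\cz$.
\end{proposition}

\begin{proposition}\label{code}
The maximal Condorcet domains on $A$ can be encoded injectively by binary strings of length at most $\frac14n^2\log n+O(n^2\sqrt{\log n})$.
\end{proposition}

We begin with the lower bound on $\lambda$.

\begin{theorem}\label{large}
There are connected maximal Condorcet domains on $n$ alternatives with $\Omega(\rho^n)$ orders, for a constant $\rho>2.209$. In particular, $\lambda>2.209$.
\end{theorem}
\begin{proof}
It suffices to treat $n=2m$. For odd $n$ we can append a fixed bottom alternative and saturate the tiling. Let
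\[
G(i,j)=\{x_1,\ldots,x_i,y_1,\ldots,y_j\}\qquad(0\leq i,j\leq m).
\]
Start from $x_1\cdots x_my_1\cdots y_m$ and move $y_1,\ldots,y_m$ in turn up past all the $x$'s. This glues on all sets $G(i,j)$ and uses the pairs $\{x_i,y_j\}$. Next, for each $i$ and for $k=i+1,\ldots,m$, glue on $G(k,i-1)\setminus\{x_i\}$, using $\{x_i,x_k\}$. Finally, for each $k$ and for $j=k-2,\ldots,0$, glue on $G(k,j)+y_k$, using $\{y_{j+1},y_k\}$. Each pair is used once, so we have a saturated branched tiling $\cf$. By Theorem~\ref{class}, $\Dom(\cf)$ is a connected maximal Condorcet domain.

Take a shuffle of $x_1\cdots x_m$ with $y_1\cdots y_m$, and cut it into pieces at every point where equally many $x$'s and $y$'s have appeared. In each piece beginning with an $x$, we may move the first $x$ to any place in the initial run of $x$'s. Independently, we may move the last $y$ to any place in the final run of $y$'s. The resulting orders are distinct and belong to $\Dom(\cf)$. Let $u_m$ be their number.

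We count the choices for a piece of length $2\ell$. The number of pieces beginning with a $y$ is the Catalan number $\Cat_{\ell-1}$. For a piece beginning with an $x$, suppose that the first $x$ moves to the $p$th place and the last $y$ to the $q$th place from the end. The letters in between form a walk from height $p$ to height $q$ that avoids $0$, with $i=\ell-p$ rises and $j=\ell-q$ falls. By the reflection principle, the total number of choices of this kind is
\[
\sum_{0\leq i,j<\ell}\left[\binom{i+j}{i}-\binom{i+j}{\ell}\right]
=\binom{2\ell}{\ell}-1-\binom{2\ell}{\ell+2}=\Cat_{\ell+1}-1.
\]
Let $c=\sum_{\ell\geq0}\Cat_\ell t^\ell$, so that $t=(c-1)/c^2$. Then $\sum_{m\geq0}u_mt^m=1/(1-\beta(t))$, where
\[
\beta(t)=\sum_{\ell\geq1}(\Cat_{\ell+1}+\Cat_{\ell-1}-1)t^\ell
=c^2+tc-\frac1{1-t}.
\]
Substituting for $t$ gives
\[
\beta(t)-1=\frac{c^4(c-1)-(c^2-c+1)}{c\,(c^2-c+1)}.
\]
At $c=1.4037$ we have $c^4(c-1)>1.567>c^2-c+1$ and $1/t>4.88$. Hence $\beta(\tau)=1$ for some $0<\tau<1/4.88$. The series $\beta$ has positive coefficients and radius of convergence $1/4$, so the renewal theorem gives $u_m=\Theta(\tau^{-m})$. Take $\rho=\tau^{-1/2}>\sqrt{4.88}>2.209$.
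\qed
\end{proof}

\begin{remark}
This construction is a modification of the set-alternating scheme of \cite{KMRZ25}. If only one piece beginning with a $y$ is counted for each $\ell$, the calculation returns the rate $\sqrt{2+2\sqrt2}=2.1973\ldots$ of that scheme.
\end{remark}

Next we show that the lower bounds on $\lambda$ in (\ref{fekete}) are nearly tight.

\begin{theorem}\label{growth}
\begin{description}
\item[(a)] For every $m\geq8$ there is an integer $r$ with $m/4\leq r\leq m$ and
\[
f(r+1)\leq\lambda^r\leq(6r)^6f(r+1).
\]
In particular, $\lambda$ is a computable real number.
\item[(b)] We have $\lambda^{n-1}n^{-O(\log n)}\leq f(n)\leq\lambda^{n-1}$.
\item[(c)] For all $n,m\geq1$ we have $f(n+m)\leq(n+m)^{O(\log(n+m))}f(n+1)f(m+1)$.
\end{description}
\end{theorem}
\begin{proof}
(a) Let $n=s+1\geq9$ and apply Proposition~\ref{bracket} to a largest Condorcet domain. In a bracketing, start from $A$ and pass to the larger part until the size is at most $2n/3$. We reach a bracket $Z$ with $n/3<|Z|\leq2n/3$. An order having $Z$ as an interval is determined by its restrictions to $Z$ and to $(A\setminus Z)+z$, for any fixed $z\in Z$. Taking $s_1=|Z|-1$ and $s_2=n-|Z|$ for the most frequent $Z$, we obtain
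\[
f(s+1)\leq(s+1)^6f(s_1+1)f(s_2+1),\qquad s_1+s_2=s,\quad s_1,s_2\geq s/4.
\]
Put $g(s)=(6s)^6f(s+1)$. Since $36s_1s_2\geq27s^2/4\geq6s(s+1)$, it follows that $g(s)\leq g(s_1)g(s_2)$.

Let $\mu$ be the maximum of $g(r)^{1/r}$ over $m/4\leq r\leq m$. By induction, $g(s)\leq\mu^s$ for all $s\geq m/4$, and so $\lambda\leq\mu$. Together with (\ref{fekete}), this proves the inequalities. They show that the maximum of $f(r+1)^{1/r}$ over $r\leq m$, which can be found by a finite search, is within a factor $(6m)^{24/m}$ of $\lambda$.

(b) Start with $m=n-1$, subtract the number $r$ given by (a), and repeat while $m\geq8$. This writes $n-1$ as a sum of $O(\log n)$ such numbers and a remainder less than $8$. The replacement inequality gives the lower bound. The upper bound is (\ref{fekete}).

(c) We have $f(n+m)\leq\lambda^n\lambda^m$. Now apply the lower bound in (b) to $f(n+1)$ and $f(m+1)$.
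\qed
\end{proof}

We finish by counting maximal domains.

\begin{theorem}\label{number}
Let $M(n)$ be the number of maximal Condorcet domains on $n$ alternatives. Then
\[
\log M(n)=\tfrac14\,n^2\log n+O\bigl(n^2\sqrt{\log n}\bigr).
\]
The same estimate holds for connected maximal Condorcet domains. Both estimates also hold when domains are counted up to relabelling of the alternatives.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{code}, and relabelling affects the count by a factor of at most $n!$. By Theorem~\ref{class}, it remains to construct enough saturated branched tilings.

Write $n=2p+s$ with $s=n/\log n+O(1)$, and start from the order
\[
x_1\cdots x_p\;z_1\cdots z_s\;y_1\cdots y_p.
\]
For each $i$, beginning afresh from this order, move $x_i$ down past $x_{i+1},\ldots,x_p,z_1,\ldots,z_s$. Likewise, for each $j$, move $y_j$ up past $y_{j-1},\ldots,y_1,z_s,\ldots,z_1$. No pair is switched twice, so all these switches are gluings.

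Put $X=\{x_1,\ldots,x_p\}$ and $Z_t=\{z_1,\ldots,z_t\}$. For all $i,j$ and $0\leq t\leq s$, the tiling now contains
\[
(X\setminus\{x_i\})\cup Z_t,\qquad X\cup Z_t,\qquad (X\cup Z_t)+y_j,
\]
and the pair $\{x_i,y_j\}$ is unused. For each $(i,j)$ independently, choose $t$ and glue a rhombus onto these three sets. Then saturate the tiling in any way. By Lemma~\ref{glue}(c), the choices can be recovered from the result. This gives $(s+1)^{p^2}$ saturated tilings, and
\[
p^2\log(s+1)=\tfrac14n^2\log n-O(n^2\log\log n),
\]
as required.
\qed
\end{proof}

\section{Conclusion}

Saturated branched tilings classify the connected, or equivalently peak-pit, maximal Condorcet domains. They provide a maximal peak-pit domain that is not copious, a new lower bound on the growth constant, and enough examples to match our upper bound on the number of all maximal Condorcet domains. For arbitrary Condorcet domains, bracketings determine $f(n)$ up to a quasi-polynomial factor in terms of one computable constant.

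Fishburn's inequality in its exact form and the value of $\lambda$ remain open. It is also open whether connected domains attain the growth constant $\lambda$. If they do, finding $\lambda$ amounts to maximising the number of maximal chains in a branched tiling.

\appendix
\section*{\Large Appendix: Proofs of Propositions \ref{bracket} and \ref{code}}

Both proofs use the fact that an interval can sit in only a few ways relative to the alternatives that are able to enter it. For Proposition~\ref{bracket}, this leaves at most $n^3$ types of boundary between consecutive alternatives, and we find a bracketing in which each bracket is determined by the types of its two boundaries. For Proposition~\ref{code}, we reveal the active pairs in batches. Large batches are cheap to describe. Once they are exhausted, at most about $n^2/4$ pairs remain, and each costs about $\log n$ bits.

Throughout the Appendix, $\cd$ is a maximal Condorcet domain with base order $R_0$. Sets of pairs are regarded as graphs, and isolated vertices are ignored.

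\section{Lemmas for intervals}

For a domain $\ce$ and $V\subseteq A$, let $B_\ce(V)$ be the set of alternatives outside $V$ that lie between two members of $V$ in some order of $\ce$. We abbreviate $B_\cd(V)$ to $B(V)$.

\begin{lemma}\label{sides}
Let $\ce\subseteq\cl(A)$ be any Condorcet domain and let $|V|\geq2$. Over all orders of $\ce$ having $V$ as an interval, the set of members of $B_\ce(V)$ ranked above $V$ takes at most $n-1$ values.
\end{lemma}
\begin{proof}
Suppose that these sets shatter a pair $\{c,c'\}$. Choose an order in which both are above the interval $V$, say with $c$ above $c'$. For every $v\in V$, the restriction $\ce_{\{c,c',v\}}$ then contains $cc'v$, $cvc'$, $c'vc$ and an order with $v$ on top. The only possible never-condition is that $c$ is never in the middle. Hence every order of $\ce$ puts all of $V$ on the same side of $c$ as $c'$, contradicting $c\in B_\ce(V)$.

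By the Sauer--Shelah lemma \cite{Sauer}, a family of subsets of an $N$-element set that shatters no pair has at most $N+1$ members. Here $N\leq n-2$.
\qed
\end{proof}

If $Y$ is an interval of $U$, we write $U[T_Y]$ for the order obtained from $U$ by rearranging $Y$ as in $T$.

\begin{lemma}\label{splice}
Let $U,T\in\cd$.
\begin{description}
\item[(a)] Suppose that $Y$ is an interval of both orders, and that each member of $B(Y)$ is on the same side of $Y$ in both. Then $U[T_Y]\in\cd$.
\item[(b)] If $(U,T)$ is a step and $Y$ is an interval of both orders, then each member of $B(Y)$ is on the same side of $Y$ in both.
\item[(c)] Suppose that $U\subseteq T$, and let $E$ be a connected component of $T\setminus U$ with vertex set $V$. Then $V$ is an interval occupying the same positions in $U$ and $T$, and $U\cup E\in\cd$. In particular, every class is connected.
\end{description}
\end{lemma}
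\begin{proof}
(a) On a triple, $U[T_Y]$ agrees with $U$ or $T$, unless the triple consists of $u,v\in Y$ and an alternative $c$ that changes side. In that case $c\notin B(Y)$, so $c$ is never in the middle of this triple in $\cd$. Nor is it in the middle in $U[T_Y]$. The statement follows by maximality.

(b) If $c$ changes side, all pairs $\{c,y\}$ with $y\in Y$ lie in one class. Every order of $\cd$ therefore agrees on all these pairs with $U$, or on all of them with $T$. So $c\notin B(Y)$.

(c) An alternative $c\notin V$ has the same relation to each member of $V$ in $U$ and in $T$. Hence it cannot lie between the two members of a pair in $E$. As $E$ is connected, $c$ is on one side of all of $V$, and this side is the same in both orders. By (a), $U\cup E=U[T_V]\in\cd$. Finally, each class is the difference of some step, and such a difference can have only one component.
\qed
\end{proof}

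For a class $H$, let $\Gamma_H(x)=\{c:\{c,x\}\in H\}$.

\begin{lemma}\label{twins}
Let $(U,U\cup H)$ be a step with class $H$, and suppose that $\Gamma_H(x)\neq\emptyset$. Then $X=\{u:\Gamma_H(u)=\Gamma_H(x)\}$ is an interval of $U$.
\end{lemma}
\begin{proof}
Let $u,v\in X$ be distinct. The step does not switch $u$ with $v$, and it switches every other alternative with both or neither. An alternative lying between them in either order cannot be switched with both. Therefore the interval $Y$ from $u$ to $v$ is the same set in both orders, and it is disjoint from $\Gamma_H(u)$.

By Lemma~\ref{splice}(a) and (b), the order $W=U[(U\cup H)_Y]$ belongs to $\cd$. We have $U\subseteq W\subsetneq U\cup H$ because $\Gamma_H(u)\neq\emptyset$. Hence $W=U$, and no pair inside $Y$ is switched. Each alternative outside $Y$ is switched with all or none of $Y$. Thus $Y\subseteq X$.
\qed
\end{proof}

\section{Proof for Proposition \ref{bracket}}

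Every Condorcet domain is contained in a maximal one, so it suffices to treat $\cd$. Fix $R=a_1\cdots a_n\in\cd$. For $0\leq i\leq n$, {\bf cut} $i$ is the boundary after the first $i$ alternatives. Its {\bf type} is the following requirement on an order:
\begin{itemize}
\item for $i=0$, that $a_1$ is first;
\item for $i=n$, that $a_n$ is last;
\item for $0<i<n$, that $a_i$ is above $a_{i+1}$, and that each member of $B(\{a_i,a_{i+1}\})$ is above both or below both, as it is in $R$.
\end{itemize}
In the last case, $a_i$ and $a_{i+1}$ are adjacent in every order of $\cd$ satisfying the requirement. By Lemma~\ref{sides}, the number of types arising from all $R\in\cd$ is at most $n(n-1)^2+2n\leq n^3$.

A type prescribes the ranking of certain pairs. By Lemma~\ref{median}(a), there is a least order $F_i\in\cd$ satisfying the type of cut $i$. It depends only on the type. Every $U\in\cd$ with $F_i\subseteq U\subseteq R$ satisfies the type too.

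Let $H\subseteq R$ be a class. Call cut $i$ {\bf closed} for $H$ if $H\subseteq F_i$, and {\bf open} otherwise. If it is open, then $H$ occurs on a chain of steps from $F_i$ to $R$, and both orders of that step satisfy the type. Consequently,
\begin{equation}\label{open}
\Gamma_H(a_i)=\Gamma_H(a_{i+1})\quad\text{whenever cut $i$ is open for $H$,}
\end{equation}
with the convention $\Gamma_H(a_0)=\Gamma_H(a_{n+1})=\emptyset$. Divide $R$ at all cuts closed for $H$. By (\ref{open}), $\Gamma_H$ is constant on each part. The parts on which it is non-empty are the {\bf $H$-runs}.

\begin{lemma}\label{laminar}
Let $H,H'\subseteq R$ be classes. Any $H$-run and any $H'$-run are nested or disjoint.
\end{lemma}
\begin{proof}
Suppose that an $H$-run $Y$ and an $H'$-run $Y'$ are neither. Then $H\neq H'$. One boundary of $Y$, say cut $j$, lies strictly inside $Y'$, so it is closed for $H$ and open for $H'$. Similarly, some cut $i$ is closed for $H'$ and open for $H$.

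Choose $x\in Y\cap Y'$, $c\in\Gamma_H(x)$ and $c'\in\Gamma_{H'}(x)$. The pair $\{c,c'\}$ cannot belong to both classes. By symmetry, assume that it is not in $H'$. Then
\[
X=\{u:\Gamma_{H'}(u)=\Gamma_{H'}(x)\}
\]
contains $Y'$ but does not contain $c$.

A chain of steps from $F_j$ to $R$ contains a step $(U,U\cup H')$. A chain of steps from $\emptyset$ to $F_i$ contains a step $(U_0,U_0\cup H')$. Put $W_0=U_0\cap U\in\cd$. Since $W_0\subseteq F_i$, it is disjoint from $H$. For each $W\in\cd$ with $W_0\subseteq W\subseteq U$, Lemma~\ref{median}(a) gives
\[
W\cup H'=W\cup\bigl((U_0\cup H')\cap(U\cup H')\bigr)\in\cd.
\]
So $(W,W\cup H')$ is a step, and $X$ is an interval of $W$ by Lemma~\ref{twins}. Applying Lemma~\ref{splice}(b) along a chain of steps from $W_0$ to $U$, we see that each member of $B(X)$ is on the same side of $X$ in $W_0$ and in $U$. Hence $T=W_0[U_X]$ belongs to $\cd$.

Now $a_j,a_{j+1}\in X$, so $B(\{a_j,a_{j+1}\})\subseteq X\cup B(X)$. Therefore $T$ agrees with $U$ on every pair prescribed by the type of cut $j$. It follows that $H\subseteq F_j\subseteq T$. However, $c\notin X$, so $T$ agrees with $W_0$ on the pair $\{c,x\}\in H$. This contradicts $W_0\cap H=\emptyset$.
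\qed
\end{proof}

By Lemma~\ref{laminar}, there is a bracketing of $R$ in which all runs of all classes $H\subseteq R$ are brackets. Let $Z=\{a_{i+1},\ldots,a_j\}$ be any of its brackets. We show that $Z$ is determined by the types of cuts $i$ and $j$.

Suppose that both cuts are open for a class $H\subseteq R$. If $\Gamma_H(a_{i+1})\neq\emptyset$, then by (\ref{open}) we have $i>0$, and some $H$-run contains $a_i$ and $a_{i+1}$. This run meets $Z$ and is not contained in $Z$, so it contains $Z$. The same conclusion holds if $\Gamma_H(a_j)\neq\emptyset$. In every case,
\begin{equation}\label{same}
\Gamma_H(a_{i+1})=\Gamma_H(a_j).
\end{equation}

For an order $U$ and $k\in\{i,j\}$, let $P_k(U)$ be the initial segment of $U$ ending with $a_k$, where $P_0(U)=\emptyset$. Follow a chain of steps from $F_i\cup F_j\in\cd$ to $R$. Both cuts are open for the class $H$ of each step. By (\ref{open}) and (\ref{same}), the step changes $P_i$ and $P_j$ by symmetric difference with the same set. Hence
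\[
Z=P_i(R)\mathbin{\triangle}P_j(R)=P_i(F_i\cup F_j)\mathbin{\triangle}P_j(F_i\cup F_j).
\]
The right-hand side depends only on the two types. So at most $n^6$ brackets arise as $R$ ranges over $\cd$. \qed

\section{Lemmas for revealing a domain}

A {\bf stage} is a set $J$ of pairs that is a union of orders of $\cd$. Put $\cd^J=\{U\in\cd:U\subseteq J\}$. A triple is {\bf $J$-linked} if two of its pairs lie in one class contained in $J$. The {\bf record} of $J$ consists of $R_0$, the partition of $J$ into classes, and the restrictions of $\cd^J$ to all triples that are not $J$-linked.

Let $\ce^J$ be the set of all linear orders that are unions of classes contained in $J$ and whose restrictions to these triples are among those recorded. It is determined by the record and contains $\cd^J$. Recall that the six orders on a triple form a hexagon when alike orders are joined.

\begin{lemma}\label{record}
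Let $J$ be a stage.
\begin{description}
\item[(a)] On a triple that is not $J$-linked, $\cd^J$ restricts to a path in the hexagon. Its edges switch exactly those pairs of the triple that lie in $J$, each once.
\item[(b)] The set $\ce^J$ is a Condorcet domain. If $J$ contains all active pairs, then $\ce^J=\cd$.
\end{description}
\end{lemma}
\begin{proof}
(a) Each order of $\cd^J$ is joined to $R_0$ by steps within $\cd^J$, and each such step switches at most one pair of the triple. So the restriction is connected. Five consecutive orders of the hexagon include the three cyclic shifts of an order, so the restriction is a path with at most three edges. These edges switch different pairs. A pair is switched precisely when it belongs to some order of $\cd^J$, that is, when it belongs to $J$.

(b) Only $J$-linked triples need to be checked. If $\{c,a\}$ and $\{c,b\}$ lie in one class, then $c$ is between $a$ and $b$ in all orders of $\ce^J$ or in none. Either case gives a never-middle condition. The last assertion follows from the maximality of $\cd$.
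\qed
\end{proof}

An {\bf extension} of $J$ is a pair $(U,E)$ such that $U\in\cd^J$, the graph $E$ is non-empty, connected and disjoint from $J$, and $U\cup E\in\cd$. Its {\bf length} is $\ell=|E|$. It leads to the stage $J\cup E$. The vertex set $V$ of $E$ has at most $\ell+1$ elements, and it is an interval of $U$ by Lemma~\ref{splice}(c).

\begin{lemma}\label{extend}
Let $J$ be a stage.
\begin{description}
\item[(a)] If $T\in\cd$ and $E$ is a component of $T\setminus J$, then $(T\cap J,E)$ is an extension of $J$.
\item[(b)] Let $(U,E)$ be an extension of $J$ with length $\ell$ and vertex set $V$. Given $\ell$, $U_V$ and the record of $J$, the record of $J\cup E$ can be specified with $\lceil\log n\rceil+6\ell$ bits.
\end{description}
\end{lemma}
\begin{proof}
(a) The set $T\cap J$ is the union of the orders $T\cap U$ with $U\in\cd^J$. It belongs to $\cd$ by Lemma~\ref{median}(a), and Lemma~\ref{splice}(c) applies.

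(b) We specify two things. The first is the set of members of $B_{\ce^J}(V)$ ranked above $V$ in $U$. By Lemmas~\ref{sides} and~\ref{record}(b), this takes $\lceil\log n\rceil$ bits.

The second is the restriction to $V$ of a chain of steps from $U$ to $U\cup E$. Suppose that step $i$ switches $h_i$ pairs. By Lemma~\ref{splice}(c), the vertices of its class form an interval of at most $h_i+1$ positions. Let $p_i\leq\ell$ be the first of these positions, counted within $V$. Choose the chain so that $(p_1,p_2,\ldots)$ is lexicographically least. The interval of step $i+1$ cannot lie entirely above that of step $i$, since Lemma~\ref{splice}(c) would allow us to exchange the two steps. Thus $p_{i+1}+h_{i+1}\geq p_i$, and the numbers
\[
q_i=p_i+h_1+\cdots+h_i
\]
form a non-decreasing sequence of at most $\ell$ terms in $\{1,\ldots,2\ell\}$. There are at most $2^\ell$ choices for $(h_i)$, and then at most $2^{3\ell}$ for $(q_i)$. The permutation made by step $i$ is determined by its inversion table. After padding with zeros, this is a list of $h_i+1$ non-negative integers with sum $h_i$, so it has at most $4^{h_i}$ choices. In total $6\ell$ bits suffice.

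It remains to recover the record. The new classes are the differences of the steps. Consider a triple that is not $(J\cup E)$-linked, and hence not $J$-linked. By Lemma~\ref{record}(a), its recorded restriction is unchanged if it has no pair in $E$. Otherwise the new restriction is the old one together with the restrictions of the orders on the chain. These are known if the triple lies in $V$.

The remaining triples are $\{u,v,c\}$ with $\{u,v\}\in E$ and $c\notin V$, and for these we need only the side of $V$ on which $c$ lies in $U$. It has been specified if $c\in B_{\ce^J}(V)$. If not, $c$ is never between $u$ and $v$ in $\cd^J$, so any step within $\cd^J$ switches both or neither of $\{c,u\}$ and $\{c,v\}$. Since the triple is not $J$-linked, neither pair lies in $J$. So $U$ ranks these pairs as $R_0$ does.
\qed
\end{proof}

\section{Proof for Proposition \ref{code}}

Put $k=\lceil\sqrt{\log n}\,\rceil$. We first write down $R_0$, using $O(n\log n)$ bits. Starting from $J=\emptyset$, we then describe a sequence of extensions in such a way that the reader can update the record after each one. We stop when $J$ contains all active pairs. By Lemma~\ref{record}(b), the final record determines $\cd$. The lengths of the extensions sum to at most $\binom n2$, so one extra bit per extension, to indicate whether a phase continues, costs $O(n^2)$ in total.

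{\bf Phase 1.} As long as there is an extension $(U,E)$ of length $\ell\geq n/k$, perform one. Specify $U$ as a member of the known Condorcet domain $\ce^J$, which takes $O(n)$ bits by (\ref{fekete}). Specify $\ell$ and the positions of the interval $V$ with $O(\log n)$ bits, and apply Lemma~\ref{extend}(b). There are at most $nk/2$ such extensions, so this phase costs $O(n^2k)$ bits.

Let $G$ be the graph of active pairs outside $J$ at the end of Phase 1. Let $e$ and $t$ be its numbers of edges and triangles. Fix an edge $\{a,c\}$ of $G$ and an order $T\in\cd$ containing it. By Lemma~\ref{extend}(a), the component $E$ of $T\setminus J$ containing $\{a,c\}$ has fewer than $n/k$ edges. Suppose that $\{a,b,c\}$ is a triangle of $G$ with $b$ between $a$ and $c$ in $R_0$. By transitivity, $T$ contains $\{a,b\}$ or $\{b,c\}$, and this pair belongs to $E$. So there are fewer than $n/k$ such $b$, and summing over all edges gives $t\leq en/k$.

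On the other hand, an edge $\{u,v\}$ lies in at least $\deg u+\deg v-n$ triangles. As in the usual proof of Mantel's theorem, we get
\[
3t\geq\sum_v(\deg v)^2-ne\geq\frac{4e^2}{n}-ne.
\]
Combining the two estimates yields
\begin{equation}\label{quarter}
e\leq\Bigl(1+\frac3k\Bigr)\frac{n^2}{4}.
\end{equation}

{\bf Phase 2.} As long as there is an extension of length $\ell\geq k$, perform one. Specify $\ell$ and $|V|$, list the at most $\ell+1$ alternatives of $U_V$, and apply Lemma~\ref{extend}(b). This costs $\ell\log n+O(\ell+\log n)$ bits. There are at most $n^2/k$ such extensions.

{\bf Phase 3.} We finish in rounds. At the start of a round, select every class $H$ for which the current stage has an extension $(U,H)$. Mark one pair in each selected class, and write down the set of marked pairs with $\binom n2$ bits. Then perform these extensions in the lexicographic order of their marked pairs. Each remains an extension until its turn, because distinct classes are disjoint.

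For a class with $\ell$ pairs, the two marked alternatives are already known. We specify $\ell$, $|V|$ and the positions of the marked alternatives in $U_V$ with $O(\ell)$ bits, and list the other alternatives of $U_V$, of which there are at most $\ell-1$. Together with Lemma~\ref{extend}(b), this costs $\ell\log n+O(\ell)$ bits.

Fewer than $k$ rounds are needed. Indeed, by Lemma~\ref{extend}(a), every class remaining after Phase 2 is contained in $E$ for some extension $(U,E)$ of that stage, and $|E|<k$. By induction on $i$, the first $i$ classes on a chain of steps from $U$ to $U\cup E$ have been added by the end of round $i$. The marks therefore cost $O(n^2k)$ bits.

The lengths of the extensions in Phases 2 and 3 sum to $e$. By (\ref{quarter}), the whole description has length at most
\[
e\log n+O\Bigl(n^2k+\frac{n^2\log n}{k}\Bigr)\leq\tfrac14n^2\log n+O\bigl(n^2\sqrt{\log n}\bigr),
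\]
which is the bound claimed in Proposition~\ref{code}. \qed

\end{document}
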